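# Near-Optimal Hierarchical System Mapping without a Communication Bus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large quantum algorithm can be mapped quickly if its modular assembly code is never expanded. The hierarchical mapping of Hwang and Choi achieves this at the price of a communication bus, extra computing qubits and extra SWAPs. We show that the extra qubits are unnecessary and that the gate count can be kept provably near the optimum. Given a modular code with $S$ instructions on $n$ qubits, our randomized mapping runs in time $S\cdot\mathrm{poly}(n)$ and uses a two-dimensional array of exactly $n$ cells. Its expected number of two-qubit gates, SWAPs included, is within a factor $O(\log n)$ of the best mapping of the expanded circuit on an unlimited grid. The factor is $O(\log^{3/2}n)$ if that mapping may reorder independent gates. With $(1+\varepsilon+o(1))n$ cells, a factor $O(\log^2 n)$ holds for long programs against mappings that create local qubits wherever they wish. To our knowledge, no polylogarithmic guarantee was known for two-dimensional arrays, even for non-modular input. All results are analytical.

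## 1 Introduction

Quantum hardware is moving toward fault tolerance, and the algorithms intended for it contain billions of gates. These algorithms let any two qubits interact, while a planar device couples only neighbors. A *system mapping* bridges the gap. It places the qubits and inserts SWAP gates, and its output is called a *system code*.

The input of a mapping is a quantum assembly code (QASM). A *non-modular* QASM lists every gate. A *modular* QASM consists of modules that call one another, and it can be exponentially shorter. For Shor's algorithm on a 512-bit integer, Hwang and Choi [1] report sizes of 39 TB and 338.6 MB. They therefore map each module once, in a region of its own, and pass arguments over a bus.

However, this speed is paid for in quantum resources. For 16-bit factoring, their mapping uses 448 computing qubits and 3,055 bus qubits, against 178 qubits for the non-modular mapping. Their comparisons also show 13 to 30 times as many SWAPs. They guess that the SWAP gap vanishes at large scale.

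Other mappers also exploit hierarchy. Squash 2 [2] distributes modules over cores. DynamiQ [3] restores fixed placements at the boundaries of loops and branches. Wang *et al.* [4] reuse lattice-surgery routes on a shared floorplan. These methods, like common flat mappers such as SABRE [5], are heuristics evaluated on benchmarks.

To date, proven ratios have concerned narrower problems. Exact routing is NP-hard even on a line [6]. A single prescribed permutation can be routed within a factor 4 [7]. A placement that never changes can be approximated on a grid within $O(\log n)$ [8], [9], [10]. A fixed gate sequence on a line is essentially the offline dynamic linear arrangement problem. Its ratio has been improved from $O(\log^2 n)$ [11] to $O(\log n\log\log n)$ [12], and recently to $O(\sqrt{\log n}\log^* n)$ [13]. For whole circuits on a two-dimensional array, the best earlier guarantee we know is $O(\sqrt n)$, obtained by routing each gate separately.

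In this work, we give a hierarchical mapping with the guarantees in Table 1.

**Table 1.** Expected two-qubit gate count of the proposed mapping. Each competitor sees the expanded circuit and may use unlimited space and classical computation.

| Competitor | Cells we use | Ratio |
|---|---|---|
| Follows the program order | $n$ | $O(\log n)$ |
| May reorder independent gates | $n$ | $O(\log^{3/2}n)$ |
| Follows the program order and places local qubits freely (at least $n^{3/2}$ gates) | $(1+\varepsilon+o(1))n$ | $O(\log^2 n)$ |

We borrow spreading metrics from [8], random hierarchical partitions from [9], and time-expanded graphs and time blocks from [11], [12]. These tools produce a changing *list* of qubits. If the list is simply laid along a curve, moving one qubit past $k$ others costs $k$ SWAPs, whereas the plane should allow $O(\sqrt k)$. Our main new steps are a layout that attains $O(\sqrt k)$ with no empty cell, and a lower bound that remains valid under gate reordering.

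## 2 Hierarchical System Mapping

### 2.1 Programs, Costs and Guarantees

A modular QASM contains one-qubit instructions (gates, measurements and resets), two-qubit gates and non-recursive calls. There is no measurement-dependent control. Let $S$ be the number of instructions. A loop with $N$ iterations adds $O(\log N)$ to $S$ by repeated doubling.

Local qubits begin with a reset and are kept on a stack. Let $n\ge2$ be the largest number of qubits allocated at once. We call the $n$ stack positions *wires*. Every module is then a program on $n$ wires, and a call is a module name with a permutation of the wires. The expanded program has $T$ two-qubit gates, and gate $t$ acts on wires $u_t,v_t$. The *count* of a system code is $T$ plus the number of SWAPs it executes.

We compare against *plane schedules*. A plane schedule chooses an order for the two-qubit gates that respects their order on every wire. For each step $\tau$ it also chooses an injective placement $P_\tau$ of the wires in $\mathbb Z^2$. If step $\tau$ executes a gate on $u'_\tau,v'_\tau$, the cost is

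$$
\sum_{\tau=1}^{T}\|P_\tau(u'_\tau)-P_\tau(v'_\tau)\|_1+\sum_{\tau<T}\sum_q\|P_\tau(q)-P_{\tau+1}(q)\|_1 .
$$

A mapping with $W$ SWAPs on any part of the square lattice gives a plane schedule of cost at most $T+2W$. Remote gates and teleportation are also covered if they are charged by distance. Let $\mathrm{OPT}$ be the least cost in program order, and $\mathrm{OPT}_{\rm re}$ the least cost in any admissible order.

A third benchmark gives more freedom to local qubits. A *segment* is the part of a wire between two consecutive two-qubit gates on it. It is *carried* if it contains no reset. Let $\mathrm{OPT}_{\rm al}$ be the least cost in program order when a wire needs a position only at its two-qubit gates and along carried segments. Only movement along carried segments is charged. The mapping of [1] belongs to this class.

Our target array is a connected graph of cells, with graph distance $\mathrm{dist}$. We call it *compact* if its cells are numbered $0,\dots,n-1$ so that

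$$
\mathrm{dist}(i,j)\le c\sqrt{|i-j|}
$$

for a fixed constant $c$.

The first $n$ cells of a Hilbert curve form a compact array for every $n$. Indeed, an interval of the curve splits into a chain of touching dyadic squares, at most six of each size.

An $a\times b$ grid with $a\le b\le2a$ is also compact. Take the Hilbert numbering of a square of side $2^k\in[b,2b)$, and keep $a$ evenly spaced rows and $b$ evenly spaced columns. Each aligned $4\times4$ square keeps a cell, so $r$ consecutive kept cells span $O(r)$ Hilbert positions. Closing the gaps does not increase distances.

**Theorem 1.** *Given a modular QASM and a compact array of exactly $n$ cells, a randomized algorithm produces a modular system code in time $S\cdot\mathrm{poly}(n)$. Its expected count is at most*

$$
\min\{\,O(\log n)\,\mathrm{OPT},\ O(\log^{3/2}n)\,\mathrm{OPT}_{\rm re}\,\}.
$$

**Theorem 2.** *Fix $0<\varepsilon\le1$ and suppose that $T\ge n^{3/2}$. A randomized algorithm produces a modular system code for a square grid of $(1+\varepsilon+o(1))n$ cells in expected time $S\cdot\mathrm{poly}(n)$. Its expected count is $O(\log^2n)\,\mathrm{OPT}_{\rm al}$.*

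### 2.2 Hierarchically Rotated Qubit Layouts

We begin with a standard fact from token swapping (see [7]).

**Lemma 1.** *Let $P,P'$ be injective placements of a set of wires on a connected array. Then $P$ can be changed into $P'$ with at most $2\sum_q\mathrm{dist}(P(q),P'(q))$ SWAPs. The contents of the other cells may be permuted.*

*Proof.* Two cells at distance $r$ can exchange contents with $2r-1$ SWAPs, leaving all other cells unchanged. The arcs $P(q)\to P'(q)$ form disjoint paths and cycles. Omit one arc from each cycle. For each resulting path $c_1\to\dots\to c_k$, exchange $(c_{k-1},c_k),\dots,(c_1,c_2)$ in this order. ∎

We now store a list of the $n$ wires, with ranks $0,\dots,n-1$, on a compact array. The layout adapts the nested circular buffers of tiered vectors [14], [15]. We randomize their offsets and measure geometric movement.

The whole array is a *region*. A region of $s\ge16$ cells is divided into 16 consecutive child regions of nearly equal size, each with at most $s/8$ cells. A region with $2\le s<16$ is divided into single cells. Two cells in a region of size $s$ are within distance $c\sqrt s$.

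Each region $R$ of size $s$ has an *offset* $o\in\mathbb Z_s$. Its *state* consists of its offset and those of all its descendants. The state gives each rank $x\in\{0,\dots,s-1\}$ an address $A_R(x)$. A single cell is its own address. Otherwise, let $y=(x+o)\bmod s$ fall in the child $R'$ that starts at relative position $b$, and set

$$
A_R(x)=A_{R'}(y-b).
$$

This is a bijection from ranks to cells. The wire of rank $x$ is stored at the address of $x$ in the whole array.

**Lemma 2.** *Suppose that the state is uniformly random. Fix ranks $i\ne j$ and let $k=|i-j|$.*

*(a) The expected distance between their addresses is $O(\sqrt k)$.*

*(b) The wire of rank $i$ can be moved to rank $j$, shifting the intervening ranks by one, with $O(\sqrt k)$ expected SWAPs. The new state is again uniform.*

*Proof.* In a region of size $s\ge2$, call the gap between ranks $x$ and $x+1$ a *cut* if $(x+1+o)\bmod s$ is the start of a child. There are at most 16 cuts, and a fixed gap is a cut with probability at most $16/s$. An interval of ranks without a cut maps to an interval of ranks of one child.

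For an interval $I$ of ranks, define an update $\mathrm{Shift}(R,I)$ of the state:

- If $I$ contains all ranks of $R$, increase $o$ by one.
- Otherwise, divide $I$ at its cuts. Apply Shift in turn to the image of each part in its child.

Two properties follow by induction. First, the addresses of ranks outside $I$ do not change. Second, the update is a bijection on states. Indeed, it either increments $o$, or it fixes $o$ and, for each value of $o$, composes bijections on the states of the children. In particular, it preserves the uniform distribution.

Let $A,A'$ be the addresses before and after the update, and define its cost as

$$
\kappa=\sum_{x:\ x,x+1\in I}\mathrm{dist}\big(A(x+1),A'(x)\big).
$$

If $I$ contains all ranks, then $\kappa=0$. Otherwise, let $Z$ be the number of cuts in $I$. Each recursive call changes only the addresses of its own part, so

$$
\kappa\le Zc\sqrt s+\sum_{\text{parts}}\kappa_{\text{part}}. \tag{1}
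$$

All parts except the first and the last fill a whole child and cost nothing. Since $16+2\cdot55/\sqrt8<55$, induction gives

$$
\kappa\le55c\sqrt s\quad\text{for every state.} \tag{2}
$$

For the expectation, keep $k$ fixed. Put $f(R)=0$ if $s\le k$. Otherwise put $f(R)=896c/\sqrt s+\max_{R'}f(R')$, where $R'$ ranges over the children. We claim that an interval with $g$ gaps satisfies

$$
\mathbb E\kappa\le55c\sqrt k+g\,f(R). \tag{3}
$$

For $s\le k$ this follows from (2). For $s>k$, condition on $o$. Each recursive call then acts on a fixed interval and a uniform child state, even if an earlier call acted on the same child. By (1) and induction,

$$
\mathbb E\kappa\le\mathbb E\big[Zc\sqrt s+(Z+1)55c\sqrt k\big]+g\max_{R'}f(R').
$$

Now $\mathbb EZ\le16g/s$ and $k<s$ give (3).

Along a chain of regions, the sizes exceeding $k$ decrease by factors of at least 8. Hence $f(R)\le896c/((1-8^{-1/2})\sqrt k)\le1400c/\sqrt k$. With $g=k$ we get $\mathbb E\kappa=O(\sqrt k)$.

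For (b) with $i<j$, apply Shift to $[i,j]$. The $n-1$ other wires have total displacement $\kappa$. Lemma 1 moves them with $2\kappa$ SWAPs, and the selected wire ends in the one remaining cell. For $i>j$, apply the inverse of the update for $[j,i]$ and reverse its SWAP sequence. Since the update is a bijection, the expected cost is the same.

For (a), the distance between the addresses of the two ends of an interval is always at most $c\sqrt s$. If the interval has no cut, it equals the corresponding distance in one child. This distance therefore obeys (1) and (2), and so also (3). ∎

### 2.3 Dividing the QASM into Blocks

A short module cannot pay for rearranging the qubits at every call. We therefore regroup the program into long blocks. The same idea is used to partition grammar-compressed strings [16].

**Lemma 3.** *Let the array have diameter $D$, let $0<\eta\le1$, and put $L=\lceil36nD/\eta\rceil$. In time $S\cdot\mathrm{poly}(L)$, the expanded program can be represented as a succession of at most $\max\{1,3T/L\}$ occurrences of $O(S)$ blocks, up to permutations of the wires. Each block has fewer than $2L$ two-qubit gates.*

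*Any mappings of these blocks, with arbitrary initial and final placements, can be joined into a modular system code that executes at most $\eta T$ further SWAPs.*

*Proof.* Rewrite the QASM as $O(S)$ rules. Each rule is a single instruction or a concatenation $X=YZ$, where $Y$ and $Z$ carry wire permutations. Write $|X|$ for the number of two-qubit gates. Call $X$ *short* if $|X|<L$ and *long* otherwise.

Short pieces and blocks are stored as explicit lists of two-qubit gates. Each run of one-qubit instructions on a wire is stored as a reference to a one-qubit subroutine. Concatenating two pieces creates at most $n$ new such subroutines, each with two calls.

Working bottom-up, we write every long $X$ as $\mathrm{head}(X)\,\mathrm{core}(X)\,\mathrm{tail}(X)$. The head and tail are short. The core is a reference, with a permutation, to a block or to a new module. There are three cases.

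1. If $Y$ and $Z$ are short, make $X$ a *full* block. Its head and tail are empty.
2. If only $Y$ is long, keep its head and consider $\mathrm{tail}(Y)Z$. If this piece is short, make it the new tail and reuse the core of $Y$, composing permutations. Otherwise, make it a full block and leave the tail empty. The new core is then a module that calls $\mathrm{core}(Y)$ and this block. The case where only $Z$ is long is symmetric.
3. If both are long, keep $\mathrm{head}(Y)$ and $\mathrm{tail}(Z)$. Make $\mathrm{tail}(Y)\,\mathrm{head}(Z)$ a *joint* block. The new core calls $\mathrm{core}(Y)$, the joint block and $\mathrm{core}(Z)$.

Each rule creates at most one block, and every block has fewer than $2L$ gates. If the main module is short, it is the only block and we are done.

Otherwise, make its head and tail two more blocks. Full blocks have at least $L$ gates. By induction, the expansion of a core contains fewer joint blocks than full blocks. The number of block occurrences is therefore $B\le2T/L+1\le3T/L$. Every new module makes at least two calls, so fewer than $2B$ calls to new modules and blocks are executed.

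Let every new module and block start and finish with its formal wire $i$ in cell $i$. A call needs one rearrangement before it and one after it. A block needs two more, to enter and leave its own mapping. By Lemma 1, each rearrangement takes at most $2nD$ SWAPs. The total is at most $6B\cdot2nD\le\eta T$. ∎

### 2.4 Lower Bounds on Every Mapping

For a sequence of gates, let $\Gamma$ be the following graph. Its nodes are the pairs $(q,t)$ of a wire and a time, and $V_t$ is the set of nodes at time $t$. It has *gate edges* $(u_t,t)(v_t,t)$ and *wire edges* $(q,t)(q,t+1)$. Let $\Gamma^\circ$ be the subgraph formed by the gate edges and the wire edges along carried segments.

For either graph, define $\mathrm{LP}$ as the minimum of $\sum_{\text{edges }xy}d(x,y)$ over semimetrics $d$ on its nodes, subject to

$$
\sum_{y\in U}d(x,y)\ge\tfrac13|U|^{3/2}\qquad(x\in V_t,\ U\subseteq V_t\setminus\{x\}). \tag{4}
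$$

A violated constraint can be found by sorting distances. The linear program is therefore solvable in time polynomial in the size of the graph.

Two simple facts about (4) will be used.

- **(F1)** Condition (4) holds if, for every $x\in V_t$, the $j$-th nearest other node of $V_t$ is at distance at least $\sqrt j/2$.
- **(F2)** Under (4), a set of diameter $r$ contains at most $9r^2+1$ nodes of each $V_t$.

**Lemma 4.** *For the expanded program,*

$$
\mathrm{LP}(\Gamma)\le\mathrm{OPT},\qquad \mathrm{LP}(\Gamma^\circ)\le\mathrm{OPT}_{\rm al},\qquad \mathrm{LP}(\Gamma)=O(\sqrt{\log n})\,\mathrm{OPT}_{\rm re}.
$$

*Proof.* For the first two bounds, let $d$ be the distance between positions in an optimal schedule. At most $2r(r+1)\le4r^2$ other lattice points lie within integer distance $r\ge1$ of a given point. Hence (F1) applies.

The third bound needs more work. Under reordering, wires at the same program time may be at different execution times, so their positions can coincide. We construct a metric in which a small ball meets few wires *over all times*. The division into epochs below is in the spirit of Hong and Kung [17].

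Take a plane schedule of cost $C$. Let $\Gamma'$ be the graph of its execution order, with node $(q,\tau)$ positioned at $P_\tau(q)$. Put $K=\lceil\sqrt{\log_2n}\rceil$. Give every edge an initial length equal to $K$ times the distance between its ends. These lengths sum to $KC$.

*Additional lengths.* For each power of two $\rho$ with $1\le\rho\le\sqrt n$, tile the plane with $\rho\times\rho$ squares. For a tile $Q$, let $3Q$ and $5Q$ be the concentric squares of sides $3\rho$ and $5\rho$. Divide the execution times greedily into maximal *epochs*, in each of which at most $50K^2\rho^2$ distinct wires appear in $3Q$.

Whenever an epoch ends at a time $\tau<T$, add $K\rho$ to the length of every edge $(q,\tau)(q,\tau+1)$ with $P_\tau(q)\in3Q$. This adds at most $9K\rho^3$ in total for that epoch.

*Total length.* Replace each movement of the schedule by a shortest lattice path. There are at most $C$ unit steps. Consider a non-final epoch together with the time that follows it. More than $50K^2\rho^2$ wires appear in $3Q$, and at most $25\rho^2$ of them start in $5Q$. Each of the others makes at least $\rho$ unit steps that end in $5Q$.

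The epoch thus accounts for at least $25K^2\rho^3$ unit steps. Different epochs of one tile account for different steps, and each lattice point lies in 25 squares $5Q$. So there are at most $C/(K^2\rho^3)$ non-final epochs at scale $\rho$, and they add length at most $9C/K$. Summing over the scales, the total length is at most

$$
KC+\frac{9C}{K}\Big(1+\frac{\log_2n}{2}\Big)=O(\sqrt{\log n})\,C. \tag{5}
$$

*Growth of balls.* Let $d'$ be the shortest-path distance for these lengths. Consider a closed ball of radius $r$ about a node. If $r<K$, the ball meets only one wire, because gate edges have length at least $K$.

If $r\ge K$, let $\rho$ be the least power of two with $K\rho>r$, so that $K\rho\le2r$. If $\rho>\sqrt n$, there are fewer than $4r^2$ wires altogether. Otherwise, let $Q$ be the tile of side $\rho$ that contains the position of the center. A path from the center of length less than $K\rho$ cannot leave $3Q$. It cannot leave its epoch either, since that would cost $K\rho$. In both cases the ball meets at most $200r^2$ wires.

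*Return to program order.* Let $\tau(q,t)$ be the execution time of the last gate on $q$ among program gates $1,\dots,t$, or 1 if there is none. Define $\phi(q,t)=(q,\tau(q,t))$ and

$$
d(x,y)=\min\{8\,d'(\phi(x),\phi(y)),\ \sqrt n\}.
$$

The nodes of $V_t$ map to distinct wires. Since $8/\sqrt{200}>1/2$, the growth bound and (F1) show that $d$ is feasible.

The map $\phi$ sends gate edges to the corresponding gate edges. Moreover, $\tau(q,t)$ is nondecreasing in $t$, so the wire edges of $\Gamma$ map to edge-disjoint paths along wires of $\Gamma'$. The value of $d$ is therefore at most eight times (5). ∎

A feasible semimetric for the expanded program restricts to one for each block occurrence. The occurrences have disjoint edge sets. Hence

$$
\Lambda:=\sum_{\text{block occurrences }\beta}\mathrm{LP}(\Gamma_\beta)\le\mathrm{LP}(\Gamma), \tag{6}
$$

and the same holds for $\Gamma^\circ$. The algorithm will solve only the $O(S)$ linear programs of the distinct blocks.

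### 2.5 Mapping Algorithm

We use the following form of the theorem of Fakcharoenphol, Rao and Talwar [9], with points at distance zero merged beforehand.

**Partition theorem [9].** *For a finite semimetric $(V,d)$, one can sample in polynomial time nested partitions $\mathcal P_i$ $(i\in\mathbb Z)$ whose level-$i$ clusters have diameter at most $2^i$, with the following property. If $\delta(x,y)=\inf\{2^i: x,y\text{ share a cluster of }\mathcal P_i\}$, then $\mathbb E\,\delta(x,y)=O(\log|V|)\,d(x,y)$ for all $x,y$.*

The mapping first applies Lemma 3 with $\eta=1$, so that $L=O(n^{3/2})$. Each distinct block is then mapped once, as follows.

1. Solve its linear program and sample the partitions.
2. Order all nodes of its graph so that every cluster is an interval. The list at time $t$ consists of the wires $q$, sorted by their *keys* $(q,t)$.
3. Store the first list on the array, with a uniform state independent of the partitions.
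4. To execute a gate, swap one operand next to the other, apply the gate and undo the SWAPs. One-qubit subroutines run wherever their wires are.
5. To pass from $t$ to $t+1$, change the keys from $(q,t)$ to $(q,t+1)$ one wire at a time. After each change, move that wire to its new rank by Lemma 2.

*Proof of Theorem 1.* Condition on the partitions. The sequence of list operations is then fixed, so the state is uniform before every operation.

Let $xy$ be an edge, and write $\delta=\delta(x,y)$. All nodes between $x$ and $y$ in the order lie in a cluster of diameter at most $\delta$.

If $xy$ is a gate edge, (F2) shows that the ranks of the operands differ by at most $9\delta^2$. Step 4 uses at most twice their distance in gates, which is $O(\delta)$ in expectation by Lemma 2(a).

If $xy$ is a wire edge, all current keys lie in $V_t\cup V_{t+1}$. By (F2), the wire passes at most $18\delta^2$ others. This costs $O(\delta)$ expected SWAPs by Lemma 2(b), and nothing if $\delta=0$.

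The graph of a block has $O(n^{5/2})$ nodes. Averaging over the partitions, the expected count of block $\beta$ is thus $O(\log n)\,\mathrm{LP}(\Gamma_\beta)$. Joining the blocks adds at most $T$ SWAPs. Also $T\le3\Lambda$, since (4) gives every gate edge length at least $1/3$. By linearity of expectation,

$$
\mathbb E[\text{count}]=O(\log n)\,\Lambda. \tag{7}
$$

Lemma 4 and (6) give both ratios. There are $O(S)$ blocks and new modules, and each is processed in time $\mathrm{poly}(n)$. ∎

### 2.6 Placement of Local Qubits

The mapping above moves a wire even when its content is about to be reset. To avoid this, we create each local qubit near the place where it is needed. The positions will follow a branching random walk. The $\log^2n$ crowding bound below parallels a result for critical branching random walks [18], but we prove what we need directly.

*Proof of Theorem 2.* Let $\lambda=\lceil C_0\varepsilon^{-1}\log_2n\rceil$ for a large constant $C_0$, and let $m=\lceil\sqrt{(1+\varepsilon)n}/\lambda\rceil$. The array is a square of side $m\lambda$, which has $(1+\varepsilon+o(1))n$ cells.

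Divide it into $\lambda\times\lambda$ *patches*, indexed by *sites* in the torus $\mathbb Z_m^2$. Along each axis, arrange the residues in the order $0,m-1,1,m-2,\dots$. Cells whose sites are at torus distance $r$ are then within distance $2\lambda(r+1)$.

Apply Lemma 3 with $\eta=1$. For each block, solve the linear program of $\Gamma^\circ$ and sample the partitions.

*Sites.* Let $h=\lfloor\log_2m\rfloor$. Give each level-$h$ cluster a uniform site. For $i=h,\dots,1$, give each child of a level-$i$ cluster the site of its parent plus a uniform vector in $\{0,\dots,2^i-1\}^2$. All choices are independent. A node takes the site of its level-0 cluster. Summing the offsets shows that the sites of any two nodes $x,y$ are within distance $4\delta(x,y)$.

A wire must also be stored before its first gate in the block and after its last one. Add a time at each end of the block, and give each such *boundary stretch* an independent uniform site. A wire untouched by the block forms a single stretch. At any time, each wire has at most one site.

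*Capacity.* Fix the partitions, a time $t$ and a site. Let $X$ be the number of wires at that site at time $t$. Put $\theta=\varepsilon/(30(h+1))$, and define

$$
a_{-1}=\theta,\qquad a_i=a_{i-1}(1+10a_{i-1}).
$$

Since $1/a_i\ge1/a_{i-1}-10$, we have $a_h\le\theta/(1-\varepsilon/3)\le(1+\varepsilon/2)\theta\le1/20$.

For a level-$i$ cluster $G$ with $0\le i\le h$, let $N_G=|G\cap V_t|$. By (F2), $N_G\le10\cdot4^i$. Let $X_G(z)$ count the nodes of $G\cap V_t$ whose site differs from that of $G$ by $z$. Put $\psi_G(z)=\mathbb Ee^{\theta X_G(z)}-1$. We claim that

$$
\sum_z\psi_G(z)\le a_iN_G. \tag{8}
$$

We use $e^x-1\le x(1+x)$ for $0\le x\le1$. At level 0, the sum equals $e^{\theta N_G}-1\le a_0N_G$. At level $i\ge1$, define

$$
F(z)=4^{-i}\sum_{G'\text{ child of }G}\ \sum_{y\in\{0,\dots,2^i-1\}^2}\psi_{G'}(z-y).
$$

By induction, $\sum_zF(z)\le a_{i-1}N_G$. The vectors $y$ are distinct modulo $m$, so also $F(z)\le4^{-i}a_{i-1}N_G\le10a_{i-1}$. Independence of the children gives

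$$
\psi_G(z)\le e^{F(z)}-1\le(1+10a_{i-1})F(z).
$$

Summing over $z$ proves (8).

The top clusters and boundary stretches have independent uniform sites. Hence $\mathbb Ee^{\theta X}\le\exp(a_hn/m^2)$. Since $n/m^2\le\lambda^2/(1+\varepsilon)$, Markov's inequality yields

$$
\Pr[X>\lambda^2]\le\exp(-\varepsilon\theta\lambda^2/4)=n^{-\Omega(C_0^2)}.
$$

A block has $O(n^{5/2})$ pairs of a time and a site. For large $C_0$, with probability at least $1/2$, no patch is ever over capacity. We resample the sites, keeping the partitions, until this holds.

*Execution.* On a segment that is not carried, run the instructions preceding its first reset just after the earlier gate, and release the cell. Run the remaining instructions in a new cell just before the later gate. A reset discards its input, so the computation is unchanged.

At each transition, a continuing wire with an unchanged site keeps its cell. The other wires that have a site are assigned unused cells of their patches. Lemma 1, applied to the continuing wires, performs the movement. Gates are executed as in step 4.

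A wire edge $xy$ then costs $O(\lambda\delta(x,y))$, since it costs nothing unless the site changes. A gate edge costs $O(\lambda(1+\delta(x,y)))=O(\lambda\delta(x,y))$, since $\delta(x,y)\ge1/3$. The boundary stretches add $O(n^{3/2})$ per block occurrence. This is $O(T)$ in total, by Lemma 3 and $T\ge n^{3/2}$.

By the partition theorem, (6) and Lemma 4, the expected count is $O(\lambda\log n)\,\mathrm{OPT}_{\rm al}+O(T)$. Since $T\le\mathrm{OPT}_{\rm al}$, this proves the theorem. ∎

## 3 Discussion

We first describe what the proposed mapping gains over earlier hierarchical mappings.

First, modularity itself costs almost nothing. Suppose that a flat mapper achieves ratio $\alpha$ against the best count on the same array, in program order and with a free initial placement. An optimal mapping of the whole program restricts to a mapping of every block occurrence. Lemma 3 therefore turns the flat mapper into a hierarchical one with ratio $\alpha+\eta$. In particular, a modular system code of size $S\cdot\mathrm{poly}(n/\eta)$ always exists within a factor $1+\eta$ of that best count.

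This establishes the guess of [1], in terms of total count, once the modules are regrouped. For the original calling scheme it fails on some programs. Consider a module that applies $n/2$ disjoint CNOTs to $n$ arguments and is called repeatedly. A fixed placement needs no SWAPs. But only $O(r\sqrt n)$ cells of a near-square region of size $O(n)$ are within distance $r$ of its outside. Passing the arguments to a separate region thus takes $\Omega(n^{3/2})$ SWAPs per call, a ratio of $\Omega(\sqrt n)$.

Second, additional space has limited value. For a given circuit on $n$ wires, no bus or routing area in the lattice, however large, improves on our $n$-cell mapping by more than the factors of Theorem 1. Theorem 2 extends the comparison to mappings that, like [1], allocate local qubits in separate regions.

Third, the resource estimate comes with a lower bound. The number $\Lambda$ and the exact count of the output can both be computed bottom-up in time $\mathrm{poly}(S,n)$. Every program-order SWAP mapping of the $n$ wires on the lattice has count at least $\Lambda/2$, and ours satisfies (7). The exact depth is also available without expansion. Each routine has a matrix of longest paths from input cells to output cells, and these matrices compose by the $(\max,+)$ product.

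Two natural strengthenings meet known obstacles.

- *Counting only SWAPs.* It is NP-complete to decide whether a tree is a subgraph of the grid [19]. With one gate per tree edge, this asks whether zero SWAPs suffice. A multiplicative guarantee on SWAPs alone is therefore NP-hard to achieve.
- *A ratio below $\log n$.* Take a graph of maximum degree $\Delta$ and one gate per edge. By the triangle inequality, the first placement of a schedule of cost $C$ has total edge length at most $\Delta C$. Conversely, any fixed placement gives a mapping whose count is at most twice its total edge length. A ratio $o(\log n)$ would thus give the same ratio for static grid arrangement of bounded-degree graphs, where we know of nothing better than $O(\log n)$ [10].

The proposed mapping also has weaknesses. It has not been implemented, and its constants and linear programs are large. We do not claim that it outperforms tuned heuristics at present sizes, although Lemma 3 can be used with any of them. The guarantees concern gate count, and we prove no ratio for depth. The benchmarks do not allow gate resynthesis or the commutation of gates that share a wire. Finally, cells are logical qubits of uniform cost, so magic-state supply and decoding delays are not modeled.

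## 4 Conclusion

A modular QASM can be mapped without expansion and without additional qubits, at an expected count within a logarithmic factor of the best non-modular mapping in program order. Several questions remain. It is open whether the factor $O(\log^{3/2}n)$ under reordering can be lowered to $O(\log n)$. Reordering and free placement of local qubits were treated separately here, and a guarantee against both at once is still missing. For realistic fault-tolerant machines, the next steps are a comparable guarantee for depth and support for measurement-dependent control such as that in [3].

## References

[1] Y. Hwang and B.-S. Choi, "Hierarchical system mapping for large-scale fault-tolerant quantum computing," arXiv preprint, Sept. 2018.

[2] M. J. Dousti, A. Shafaei, and M. Pedram, "Squash 2: A hierarchical scalable quantum mapper considering ancilla sharing," arXiv:1512.07402.

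[3] M. Benbetka, M. Bekkar, B. Yoon, R. Baghdadi, and M. Kong, "Mapping dynamic, hierarchical quantum circuits," arXiv:2609.08075.

[4] H. Wang, W.-H. Lin, Z. Chen, E. Z. Zhang, and J. Cong, "Demand-driven routing space for lattice-surgery compilation," arXiv:2610.30747.

[5] G. Li, Y. Ding, and Y. Xie, "Tackling the qubit mapping problem for NISQ-era quantum devices," *Proc. ASPLOS*, 2019.

[6] T. Ito, N. Kakimura, N. Kamiyama, Y. Kobayashi, and Y. Okamoto, "Algorithmic theory of qubit routing," *Proc. WADS*, 2023, arXiv:2305.02059.

[7] T. Miltzow, L. Narins, Y. Okamoto, G. Rote, A. Thomas, and T. Uno, "Approximation and hardness of token swapping," *Proc. ESA*, 2016.

[8] G. Even, J. Naor, S. Rao, and B. Schieber, "Divide-and-conquer approximation algorithms via spreading metrics," *J. ACM*, vol. 47, 2000.

[9] J. Fakcharoenphol, S. Rao, and K. Talwar, "A tight bound on approximating arbitrary metrics by tree metrics," *J. Comput. Syst. Sci.*, vol. 69, 2004.

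[10] D. Rotter and J. Vygen, "$d$-dimensional arrangement revisited," *Inf. Process. Lett.*, vol. 113, 2013.

[11] N. Olver, K. Pruhs, K. Schewior, R. Sitters, and L. Stougie, "The itinerant list update problem," *Proc. WAOA*, 2018.

[12] M. Bienkowski and G. Even, "An improved approximation algorithm for dynamic minimum linear arrangement," *Proc. STACS*, 2024.

[13] A. Janfaza and M. Qaempanah, "Approximating static and offline dynamic minimum linear arrangement," arXiv:2612.36378.

[14] M. T. Goodrich and J. G. Kloss II, "Tiered vectors: Efficient dynamic arrays for rank-based sequences," *Proc. WADS*, 1999.

[15] P. Bille, A. R. Christiansen, M. B. Ettienne, and I. L. Gørtz, "Fast dynamic arrays," *Proc. ESA*, 2017.

[16] D. Hermelin, G. M. Landau, S. Landau, and O. Weimann, "A unified algorithm for accelerating edit-distance computation via text-compression," *Proc. STACS*, 2009.

[17] J.-W. Hong and H. T. Kung, "I/O complexity: The red-blue pebble game," *Proc. STOC*, 1981.

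[18] S. P. Lalley and X. Zheng, "Occupation statistics of critical branching random walks in two or higher dimensions," *Ann. Probab.*, vol. 39, 2011.

[19] S. N. Bhatt and S. S. Cosmadakis, "The complexity of minimizing wire lengths in VLSI layouts," *Inf. Process. Lett.*, vol. 25, 1987.
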